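# Risk Asymptotics for Prediction-Only Distillation from the Normal Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

In prediction-only distillation, a ridge teacher labels fresh covariates, a ridge student is fitted to those labels, and the two predictors are mixed. Dang, Patil and Rinaldo found the proportional asymptotics of the optimal mixing weight and risk, using a calculus of deterministic equivalents for resolvents. We give a short, self-contained proof of their theorem. We test the normal equations against one affine function of the estimator and leave out one observation. This evaluates every quadratic function of a ridge estimator, with no model for the response. Applying the result to the student and then to the teacher proves the theorem. The only result quoted without proof is the Efron–Stein inequality. The argument also removes the assumption that the two covariance matrices commute, needs only fourth moments, and gives an error of order $p^{-1/2}$.

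## 1 Introduction

Self-distillation trains a model on predictions made by another model of the same kind. Dang, Patil and Rinaldo (2026b), henceforth DPR, study a version in which the teacher can be queried but its training data are lost. A *pure-distilled* (PD) student is fitted to the teacher's predictions on fresh covariates. The *prediction-mixed self-distillation* (PMSD) predictor is the best affine combination of teacher and student.

The main theorem of DPR ("General anisotropic risk asymptotics", in their Section 3.3) gives deterministic equivalents for the optimal mixing weight and risk in ridge regression. Their strict-improvement guarantees are derived from it. The response is arbitrary apart from moment conditions, so the regression residual is uncorrelated with the covariates but may depend on them.

Their proof splits the estimator into signal and residual parts, and then uses five ingredients:

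1. a resolvent equivalent taken from anisotropic local laws;
2. a block linearization for products of two resolvents;
3. differentiation of equivalents through Cauchy's formula;
4. a separate concentration argument for the residual terms;
5. the teacher risk formula of Dang, Patil and Rinaldo (2026a).

The final formulas, however, involve only one vector and one covariance matrix for each fit. This suggests a question.

> Can the theorem be read directly from the equations that define the ridge estimator?

It can. Removing one observation from the normal equations produces two terms, which turn out to be the bias and the variance. The variance term contains the squared error on the removed observation, whose mean is the prediction risk. The risk therefore satisfies a scalar linear equation. Signal and residual are never separated, so their dependence needs no special treatment.

The paper is organized around three contributions.

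- **Quadratic functions of one ridge fit (Section 3.3).** We prove an approximation for every quadratic function of the ridge estimator (Proposition 1). The proof uses rank-one updates, the variance of a quadratic form, and the Efron–Stein inequality. It replaces all five ingredients above.
- **The prediction-mixed risk (Section 3.4).** Two applications of Proposition 1 give the theorem of DPR, with weaker assumptions and a rate (Theorem 2).
- **Strict improvement without commutativity (Section 4.1).** The resulting formulas show that generic improvement over the teacher holds for covariances that do not commute (Corollary 3).

Complete proofs are in the supplement.

## 2 Related work

**Resolvent methods for ridge regression.** The ridge risk formula is well known (Dobriban and Wager, 2018; Hastie et al., 2022), as is its interpretation through a sequence model (Cheng and Montanari, 2022). Proofs usually approximate products of resolvents, often starting from the local law of Knowles and Yin (2017). Stark and Dörnemann (2026) obtain such approximations, with rates, under fourth moments. These results concern the design alone. Residuals that depend on the design require further arguments, given by Bartlett et al. (2021), Patil and Du (2023), and Misiakiewicz and Saeed (2024). Our proof needs no equivalent for a product of resolvents. From random matrix theory it uses only a trace equivalent at one real point (Lemma B.2), which we prove by the classical method of Silverstein and Bai (1995).

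**Leave-one-out analysis of estimators.** This is the work closest to ours in method. El Karoui et al. (2013) derive the risk of robust regression by removing observations and predictors, and El Karoui (2018) combines that approach with the Efron–Stein inequality. Mai and Liao (2019) and Seddik et al. (2021) derive the mean and covariance of classifier weights from the stationarity condition, for Gaussian or concentrated data. Yaakoubi et al. (2026) study the same two moments for general convex losses. Mourtada and Rosasco (2022) use exchangeability to give short proofs of upper bounds on the ridge risk. We borrow these ideas. Our contribution is to arrange them around one test function, chosen as in Stein's method so that the tested equation becomes the desired formula. This makes it enough to remove a single observation and to control fourth moments.

**Two-stage distillation.** Ildiz et al. (2025), Moniri and Hassani (2025), and Wu et al. (2026) compute the risk of students trained on pseudo-labels. Like Wu et al. and DPR, we first treat the student with the teacher held fixed, and then treat the teacher.

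## 3 Ridge regression

This section fixes the model, reduces the PMSD risk to three scalars, and states the two main results.

### 3.1 Setup and preliminaries

Given $n$ independent copies $(x_i,y_i)$ of $(x,y)\in\mathbb R^p\times\mathbb R$ and a penalty $\lambda>0$, the ridge estimator is

$$
\hat\beta=\operatorname*{argmin}_{v\in\mathbb R^p}\Big\{\frac1n\sum_{i=1}^n(y_i-x_i^\top v)^2+\lambda\|v\|^2\Big\}. \tag{1}
$$

Put $\Sigma=\mathbb E[xx^\top]$, $\beta=\Sigma^{-1}\mathbb E[xy]$, $r^2=\|\beta\|^2$, and $\sigma^2=\mathbb E(y-x^\top\beta)^2$. The prediction risk of a fixed vector $v$ is

$$
\rho(v)=\mathbb E(y-x^\top v)^2=\sigma^2+(v-\beta)^\top\Sigma(v-\beta). \tag{2}
$$

**Assumption 1 (Data distribution).** For a constant $K\ge1$:

- (a) $x=\Sigma^{1/2}z$, where the coordinates of $z$ are independent, with mean $0$, variance $1$, and fourth moment at most $K$.
- (b) The eigenvalues of $\Sigma$, the ratio $p/n$, and the penalty $\lambda$ lie in $[1/K,K]$.
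- (c) $\mathbb E y^4\le K$.

The teacher $\hat\beta_t$ is the estimator (1) on a labeled sample, with parameters $(\Sigma_t,n_t,\lambda_t)$. The PD student $\hat\beta_s$ is the estimator (1) on the pairs $(\tilde x_i,\tilde x_i^\top\hat\beta_t)$, with parameters $(\Sigma_s,n_s,\lambda_s)$. The fresh covariates $\tilde x_i$ are i.i.d. and independent of the labeled sample. When both fits are discussed, $\beta$, $r^2$, $\sigma^2$, and $\rho$ refer to the teacher's distribution, which is also the test distribution.

### 3.2 Risk decomposition

The teacher risk, the student risk, and the correlation of their test residuals are

$$
R=\rho(\hat\beta_t),\qquad R_{\rm pd}=\rho(\hat\beta_s),\qquad C=\sigma^2+(\hat\beta_t-\beta)^\top\Sigma_t(\hat\beta_s-\beta).
$$

Define

$$
N=(\hat\beta_t-\beta)^\top\Sigma_t(\hat\beta_t-\hat\beta_s),\qquad D=(\hat\beta_t-\hat\beta_s)^\top\Sigma_t(\hat\beta_t-\hat\beta_s). \tag{3}
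$$

By (2), the mixture $(1-\xi)\hat\beta_t+\xi\hat\beta_s$ has risk $R-2\xi N+\xi^2D$. Let $\xi^\star$ minimize this over $\mathbb R$, and let $R^\star_{\rm pmsd}$ be the minimum. Then

$$
C=R-N,\qquad R_{\rm pd}=R-2N+D,\qquad \xi^\star=\frac ND,\qquad R^\star_{\rm pmsd}=R-\frac{N^2}{D}, \tag{4}
$$

where the last two identities require $D>0$. It is therefore enough to approximate $R$, $N$, and $D$.

### 3.3 Quadratic functions of one ridge fit

**Key quantities.** For a single ridge problem, let $\kappa>0$ solve

$$
\frac\lambda\kappa+\frac1n\operatorname{tr}(\Sigma G)=1,\qquad G=(\Sigma+\kappa I)^{-1}. \tag{5}
$$

The left side decreases strictly from $\infty$ to $0$ as a function of $\kappa$, so the solution exists and is unique. Set

$$
\tau=\frac1n\operatorname{tr}(\Sigma^2G^2),\qquad m=\Sigma G\beta,\qquad \mathcal R=\frac{\rho(m)}{1-\tau},\qquad V=\frac{\mathcal R}{n}\,\Sigma G^2. \tag{6}
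$$

Since $0\preceq\Sigma G\preceq I$, equation (5) gives $1-\tau\ge\lambda/\kappa>0$.

The next result says that quadratic functions see $\hat\beta$ as a vector with mean $m$ and covariance $V$.

**Proposition 1 (One ridge fit).** *Under Assumption 1, let $F(v)=v^\top Av+u^\top v+f_0$ have deterministic coefficients with $\|A\|\le1$ and $\|u\|\le1$. Then*

$$
\mathbb E\Big[\big(F(\hat\beta)-F(m)-\operatorname{tr}(AV)\big)^2\Big]\le\frac{c}{p},
$$

*where $c$ depends only on $K$.*

### 3.4 Proportional asymptotics under general covariances

Let $\kappa_t,G_t,\tau_t,m_t,V_t$, and $\mathcal R$ be the quantities (5) and (6) for the teacher. Let $\kappa_s,G_s,\tau_s$ be those for $(\Sigma_s,n_s,\lambda_s)$, which do not involve the labels. Define

$$
b_s=\frac{\operatorname{tr}(\Sigma_t\Sigma_sG_s^2)}{n_s(1-\tau_s)},\qquad W=\kappa_s^2\,G_s(\Sigma_t+b_s\Sigma_s)G_s,
$$

and

$$
\mathcal N=\kappa_s\big[(m_t-\beta)^\top\Sigma_tG_sm_t+\operatorname{tr}(\Sigma_tG_sV_t)\big],\qquad \mathcal D=m_t^\top Wm_t+\operatorname{tr}(WV_t). \tag{7}
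$$

In parallel with (4), put

$$
\mathcal C=\mathcal R-\mathcal N,\qquad \mathcal R_{\rm pd}=\mathcal R-2\mathcal N+\mathcal D,\qquad \mathcal R^\star_{\rm pmsd}=\mathcal R-\mathcal N^2/\mathcal D.
$$

For comparison with DPR we also use their notation:

$$
q_{i,j}=\beta^\top G_t^iG_s^j\Sigma_t\beta,\quad \tilde q_{i,j}=\beta^\top G_t^iG_s^j\Sigma_s\beta,\quad t_{i,j}=\frac{\operatorname{tr}(\Sigma_t^2G_t^iG_s^j)}{n_t},\quad b_t=\frac1{1-t_{2,0}}.
$$

**Theorem 2 (Prediction-mixed risk asymptotics).** *Suppose that the teacher satisfies Assumption 1 and that the fresh sample satisfies its parts (a) and (b). There are constants $c_1,c_2>0$, depending only on $K$, for which the following hold.*

*(a) We have*

$$
\mathbb E(R-\mathcal R)^2+\mathbb E(R_{\rm pd}-\mathcal R_{\rm pd})^2+\mathbb E(C-\mathcal C)^2\le c_1/p.
$$

*(b) The denominator satisfies $\mathcal D=\mathcal R+\mathcal R_{\rm pd}-2\mathcal C\ge c_2(r^2+\sigma^2)$. If $p\to\infty$ with $K$ fixed and $r^2+\sigma^2$ bounded away from zero, then*

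$$
\xi^\star-\mathcal N/\mathcal D=O_{\mathbb P}(p^{-1/2}),\qquad R^\star_{\rm pmsd}-\mathcal R^\star_{\rm pmsd}=O_{\mathbb P}(p^{-1/2}).
$$

*The second difference tends to zero in probability even if we assume only that $r^2+\sigma^2>0$ for each $p$.*

*(c) If $\Sigma_t$ and $\Sigma_s$ commute, then*

$$
\begin{aligned}
\mathcal R&=\sigma^2+\kappa_t^2b_tq_{2,0}+\sigma^2b_tt_{2,0},\\
\mathcal N&=\kappa_s\big(-\kappa_tq_{1,1}+\kappa_t^2q_{2,1}+\kappa_t^2b_tt_{2,1}q_{2,0}+\sigma^2b_tt_{2,1}\big),\\
\mathcal D&=\kappa_s^2\Big(q_{0,2}+b_s\tilde q_{0,2}-2\kappa_t(q_{1,2}+b_s\tilde q_{1,2})+\kappa_t^2(q_{2,2}+b_s\tilde q_{2,2})\\
&\qquad\quad+b_t(\kappa_t^2q_{2,0}+\sigma^2)\big(t_{2,2}+b_s\operatorname{tr}(\Sigma_t\Sigma_sG_t^2G_s^2)/n_t\big)\Big).
\end{aligned}
$$

DPR assume commuting covariances with spectra bounded away from $0$ and $\infty$, bounded moments of order above four, a centered response, fixed positive penalties, and aspect ratios bounded away from $0$ and $\infty$. These conditions imply ours for all large $p$, and part (c) gives exactly their formulas. Theorem 2 therefore contains their theorem.

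For the mixing weight, we read their nontriviality condition $r^2+\sigma^2>0$ as holding uniformly in $p$. This is automatic when $r^2$ and $\sigma^2$ are fixed. Section 4.2 shows that the conclusion can fail without it.

## 4 Discussion

We give one consequence of the general formulas and then describe the limits of the theorem and the method.

### 4.1 Strict improvement without commutativity

For commuting covariances, DPR prove generic strict improvement by counting zeros of rational functions. The same idea applies to (7).

**Corollary 3 (Generic strict improvement).** *Fix $p,n_t,n_s$ and the data distributions, with $r^2+\sigma^2>0$. For every $\lambda_t>0$ outside a finite set, $\mathcal R^\star_{\rm pmsd}<\mathcal R$ holds for all but finitely many $\lambda_s>0$.*

### 4.2 Vanishing signal and noise

Take standard Gaussian covariates in both samples, with $n_t=n_s=p$ and $\lambda_t=\lambda_s=1$. Then $\kappa_t=\kappa_s=\kappa$ satisfies $\kappa^2=\kappa+1$, and (7) gives

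$$
\mathcal N=\frac{\sigma^2-r^2}{\kappa^2(\kappa+2)}.
$$

Let $y=x^{(1)}/p+\varepsilon$, where $x^{(1)}$ is the first coordinate of $x$. The noise $\varepsilon$ is independent of $x$, equals each of $\pm1$ with probability $1/(2p^2)$, and is zero otherwise. Then $r^2=\sigma^2=p^{-2}>0$, so $\mathcal N/\mathcal D=0$.

With probability at least $1-1/p$, however, all the training noise is zero. On that event, scale invariance shows that $N/D$ has the same value as in the noiseless model $y=x^{(1)}$. By Theorem 2, that value converges to a negative constant. Thus positivity of $r^2+\sigma^2$ for each $p$ does not suffice for the mixing weight.

### 4.3 Scope of the method

Assumption 1(a) is used only through the variance bound (8) below. The results therefore hold for any covariates that satisfy this bound. The proof does rely on penalties bounded away from zero. It does not cover ridgeless or negative regularization, or the general spectral functions that resolvent methods can treat.

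---

# Supplement

## A Notation

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The relation $\lesssim$ hides a constant depending only on $K$. For scalars, random or not,

$$
U\approx U'\quad\text{means}\quad\|U-U'\|_{L^2}\lesssim p^{-1/2}.
$$

All sample sizes are comparable to $p$ by Assumption 1(b).

A vector or matrix is *bounded* if it is deterministic and has norm $\lesssim1$. A quadratic $v^\top Av+u^\top v+f_0$ is *bounded* if $A$ and $u$ are. We may always take $A$ symmetric, since symmetrizing changes neither the function nor $\operatorname{tr}(AV)$.

## B Proofs in Section 3

### B.1 Preliminaries

Sections B.1–B.3 concern a single ridge problem under Assumption 1.

**Deterministic bounds.** Equation (5) and $\|\kappa G\|\le1$ give $\lambda\le\kappa\le\lambda+(p/n)\|\Sigma\|$. Hence $\kappa$, $1-\tau$, and the eigenvalues of $G$ are bounded above and below by positive constants. Since $\sigma^2+\beta^\top\Sigma\beta=\mathbb Ey^2\lesssim1$, the vectors $\beta$ and $m$ and the quadratic $\rho$ are bounded.

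**Quadratic forms.** For symmetric $M$, expanding the square gives

$$
\operatorname{Var}(z^\top Mz)=\sum_jM_{jj}^2(\mathbb Ez_j^4-1)+2\sum_{j\ne k}M_{jk}^2.
$$

Thus, for any deterministic matrix $B$ and vector $v$,

$$
\operatorname{Var}(x^\top Bx)\lesssim\|B\|_F^2,\qquad \mathbb E(x^\top v)^4\lesssim\|v\|^4. \tag{8}
$$

The second bound follows from the first with $B=vv^\top$.

**Removing one observation.** Let $\hat\Sigma=\frac1n\sum_ix_ix_i^\top$ and $Q=(\hat\Sigma+\lambda I)^{-1}$, so that $\hat\beta=\frac1nQ\sum_ix_iy_i$. From now on $(x,y)$ denotes $(x_1,y_1)$. Define $Q_-$ and $\hat\beta_-$ by omitting this observation from the sums, keeping the factor $1/n$. Both are independent of $(x,y)$. Put

$$
e=y-x^\top\hat\beta_-,\qquad \theta=\frac1{1+x^\top Q_-x/n}\in(0,1].
$$

From $Q^{-1}=Q_-^{-1}+xx^\top/n$ we obtain the usual rank-one identities

$$
Qx=\theta Q_-x,\qquad Q_--Q=\frac\theta nQ_-xx^\top Q_-,\qquad \hat\beta-\hat\beta_-=\frac enQx,\qquad y-x^\top\hat\beta=\theta e. \tag{9}
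$$

Since $Q_-^2\preceq Q_-/\lambda$, we also have

$$
\frac{\|Qx\|^2}{n}\le\frac{\theta\|Q_-x\|^2}{n}\le\frac1\lambda. \tag{10}
$$

**Moment bounds.** Comparing the objective (1) with its value at zero shows that $\lambda\|\hat\beta\|^2\le\frac1n\sum_iy_i^2$, and likewise for $\hat\beta_-$. By Jensen's inequality,

$$
\mathbb E\|\hat\beta\|^4+\mathbb E\|\hat\beta_-\|^4\lesssim1. \tag{11}
$$

Let $g$ be a vector determined by observations $2,\dots,n$, with $\|g\|\lesssim1+\|\hat\beta_-\|$. Conditionally on those observations, (8) and Assumption 1(c) bound the $L^4$ norms of $e$ and $x^\top g$ by a constant times $1+\|\hat\beta_-\|$. Cauchy–Schwarz and (11) then give

$$
\|e^2\|_{L^2}+\|e\,x^\top g\|_{L^2}\lesssim1. \tag{12}
$$

### B.2 Two lemmas for the proof of Proposition 1

We use the following form of the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1). If $U,U_1,\dots,U_n$ are square-integrable functions of $n$ independent observations, and $U_i$ does not depend on the $i$th observation, then

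$$
\operatorname{Var}U\le\sum_{i=1}^n\mathbb E(U-U_i)^2.
$$

**Lemma B.1 (Concentration).** *For a bounded matrix $B$ and a bounded quadratic $F$,*

$$
\frac1n\operatorname{tr}(BQ_-)\approx\frac1n\operatorname{tr}(B\,\mathbb EQ),\qquad F(\hat\beta_-)\approx F(\hat\beta)\approx\mathbb EF(\hat\beta).
$$

*Proof.* Both $\operatorname{tr}(BQ)/n$ and $F(\hat\beta)$ are symmetric in the observations. By Efron–Stein, it suffices to show that removing the first observation changes each by $\lesssim1/n$ in $L^2$.

For the trace, (9) and (10) give $|\operatorname{tr}(B(Q_--Q))|\le\|B\|/\lambda$. For $F$, (9) gives

$$
n\big(F(\hat\beta)-F(\hat\beta_-)\big)=\theta e\,x^\top Q_-(2A\hat\beta_-+u)+e^2\,\frac{x^\top QAQx}{n}.
$$

The right side has $L^2$ norm $\lesssim1$ by (10) and (12). ∎

**Lemma B.2 (Leverage).** *We have $\theta\approx\lambda/\kappa$. Moreover, for every bounded matrix $B$,*

$$
\frac1nx^\top BQx\approx\frac1n\operatorname{tr}(\Sigma GB).
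$$

*Proof.* Write $\ell(B)=\operatorname{tr}(B\,\mathbb EQ)/n$. Conditionally on $Q_-$, the variable $x^\top BQ_-x/n$ has mean $\operatorname{tr}(\Sigma BQ_-)/n$ and, by (8), variance $\lesssim p/n^2$. Lemma B.1 therefore gives $x^\top BQ_-x/n\approx\ell(\Sigma B)$.

Take $B=I$ and use that $h\mapsto1/(1+h)$ is $1$-Lipschitz on $[0,\infty)$. This yields $\theta\approx\vartheta:=1/(1+\ell(\Sigma))$. Since $Qx=\theta Q_-x$ and $\theta\le1$, it follows that

$$
\frac1nx^\top BQx\approx\vartheta\,\ell(\Sigma B). \tag{13}
$$

Now take the expected trace of $B=BQ(\hat\Sigma+\lambda I)$. By exchangeability and (13),

$$
\frac1n\operatorname{tr}B=\frac1n\mathbb E[x^\top BQx]+\lambda\,\ell(B)\approx\ell\big((\vartheta\Sigma+\lambda I)B\big).
$$

For $h\ge0$, let $H(h)=h\Sigma(h\Sigma+\lambda I)^{-1}$, which has norm at most $1$. Replacing $B$ by $H(\vartheta)B$ in the last display gives

$$
\vartheta\,\ell(\Sigma B)\approx\frac1n\operatorname{tr}\big(H(\vartheta)B\big). \tag{14}
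$$

When $B=I$, the left side equals $1-\vartheta$. Since $H(\lambda/\kappa)=\Sigma G$, comparison with (5) gives

$$
\vartheta+\frac1n\operatorname{tr}H(\vartheta)\approx1=\frac\lambda\kappa+\frac1n\operatorname{tr}H(\lambda/\kappa).
$$

The function $h\mapsto h+\operatorname{tr}H(h)/n$ has slope at least $1$, so $\vartheta\approx\lambda/\kappa$. Finally, $H$ is $(\|\Sigma\|/\lambda)$-Lipschitz in operator norm, so we may replace $H(\vartheta)$ by $\Sigma G$ in (14). Combining this with (13) completes the proof. ∎

### B.3 Proof of Proposition 1

Let $F$ be any bounded quadratic, with $A$ symmetric. Define the test function

$$
w(v)=G\big(A(v+m)+u\big).
$$

Because $\kappa v-\Sigma(\beta-v)=G^{-1}(v-m)$, it satisfies

$$
\kappa\,w(v)^\top v-w(v)^\top\Sigma(\beta-v)=F(v)-F(m). \tag{15}
$$

The normal equations for (1) are

$$
\lambda\hat\beta=\frac1n\sum_{i=1}^nx_i(y_i-x_i^\top\hat\beta).
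$$

Take their inner product with $w(\hat\beta)$ and then take expectations. By exchangeability, the $n$ summands contribute equally. By (9), $y-x^\top\hat\beta=\theta e$ and $w(\hat\beta)=w(\hat\beta_-)+e\,GAQx/n$. We obtain the exact identity

$$
\lambda\,\mathbb E\big[w(\hat\beta)^\top\hat\beta\big]=\mathbb E\big[\theta\cdot e\,x^\top w(\hat\beta_-)\big]+\mathbb E\Big[\theta\,\frac{x^\top GAQx}{n}\cdot e^2\Big]. \tag{16}
$$

Put $a=\operatorname{tr}(A\Sigma G^2)/n$. Lemma B.2, with $B=GA$, gives

$$
\theta\approx\frac\lambda\kappa,\qquad \theta\,\frac{x^\top GAQx}{n}\approx\frac\lambda\kappa\,a.
$$

The other two factors in (16), namely $e\,x^\top w(\hat\beta_-)$ and $e^2$, have $L^2$ norm $\lesssim1$ by (12). Cauchy–Schwarz therefore lets us make both substitutions. After multiplying by $\kappa/\lambda$ and integrating out $(x,y)$, we get

$$
\begin{aligned}
\kappa\,\mathbb E\big[w(\hat\beta)^\top\hat\beta\big]
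&\approx\mathbb E\big[e\,x^\top w(\hat\beta_-)\big]+a\,\mathbb E[e^2]\\
&=\mathbb E\big[w(\hat\beta_-)^\top\Sigma(\beta-\hat\beta_-)\big]+a\,\mathbb E\rho(\hat\beta_-).
\end{aligned}
$$

The equality uses only $\mathbb E[xy]=\Sigma\beta$ and the definition of $\rho$.

The last line is the expectation of a bounded quadratic in $\hat\beta_-$, so Lemma B.1 lets us replace $\hat\beta_-$ by $\hat\beta$. By (15),

$$
\mathbb EF(\hat\beta)\approx F(m)+a\,\mathbb E\rho(\hat\beta). \tag{17}
$$

Apply (17) first to $F=\rho$, for which $a=\tau$. Since $1-\tau\gtrsim1$, this gives $\mathbb E\rho(\hat\beta)\approx\rho(m)/(1-\tau)=\mathcal R$. For general $F$, Lemma B.1 and (17) now give

$$
F(\hat\beta)\approx F(m)+a\mathcal R=F(m)+\operatorname{tr}(AV). \qquad\blacksquare
$$

### B.4 Proof of Theorem 2

**Part (a): the student.** Let $\tilde\Sigma$ be the sample covariance of the fresh covariates, and let $S=(\tilde\Sigma+\lambda_sI)^{-1}\tilde\Sigma$. Ridge regression on the labels $\tilde x_i^\top v$ returns $Sv$. In particular, $\hat\beta_s=S\hat\beta_t$.

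Fix unit vectors $v$ and $g$. By (8), the labels $\tilde x_i^\top v$ satisfy Assumption 1(c), after enlarging $K$. This ridge problem has signal $v$ and no noise, so its quantities (6) satisfy

$$
v-m=\kappa_sG_sv,\qquad \operatorname{tr}(\Sigma_tV)=b_s\kappa_s^2\,v^\top G_s\Sigma_sG_sv.
$$

Apply Proposition 1 to $v'\mapsto g^\top(v-v')$ and to $v'\mapsto(v-v')^\top\Sigma_t(v-v')$. By homogeneity, the resulting bounds extend to all deterministic $v$ and $g$:

$$
\begin{aligned}
\big\|g^\top(v-Sv)-\kappa_sg^\top G_sv\big\|_{L^2}&\lesssim p^{-1/2}\|g\|\,\|v\|,\\
\big\|(v-Sv)^\top\Sigma_t(v-Sv)-v^\top Wv\big\|_{L^2}&\lesssim p^{-1/2}\|v\|^2.
\end{aligned}
$$

Since $S$ is independent of the teacher, we may use these bounds conditionally, with $v=\hat\beta_t$ and $g=\Sigma_t(\hat\beta_t-\beta)$. Squaring and averaging over the teacher with (11) gives

$$
N\approx\kappa_s(\hat\beta_t-\beta)^\top\Sigma_tG_s\hat\beta_t,\qquad D\approx\hat\beta_t^\top W\hat\beta_t. \tag{18}
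$$

**Part (a): the teacher.** The right sides of (18) are bounded quadratics in $\hat\beta_t$, and so is $R=\rho(\hat\beta_t)$. Proposition 1 gives

$$
N\approx\mathcal N,\qquad D\approx\mathcal D,\qquad R\approx\rho(m_t)+\tau_t\mathcal R=\mathcal R.
$$

The first two identities in (4) now prove (a).

**Part (b).** By (2) and (6),

$$
\mathcal R=\frac{\sigma^2+\kappa_t^2\,\beta^\top G_t^2\Sigma_t\beta}{1-\tau_t}. \tag{19}
$$

Hence $\mathcal R$ and $\operatorname{tr}V_t$ are bounded above and below by positive constants times $r^2+\sigma^2$. Since $b_s\ge0$, we have $W\succeq\kappa_s^2G_s\Sigma_tG_s$, whose smallest eigenvalue is $\gtrsim1$. Consequently,

$$
\mathcal D\ge\operatorname{tr}(WV_t)\gtrsim r^2+\sigma^2,\qquad |\mathcal N|\lesssim r^2+\sigma^2\lesssim1.
$$

Suppose that $r^2+\sigma^2$ is bounded away from zero. Then $D\ge\mathcal D/2\gtrsim1$ with probability tending to one. The two rates follow from (4) and the approximations of $R$, $N$, and $D$.

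Suppose instead that $0<r^2+\sigma^2\to0$. Then $|\mathcal R^\star_{\rm pmsd}|\lesssim r^2+\sigma^2\to0$, and $0\le R^\star_{\rm pmsd}\le R\to0$ in probability. Every subsequence has a further subsequence in one of these two cases, which proves the last claim of (b).

**Part (c).** Equation (19) reads $\mathcal R=b_t(\sigma^2+\kappa_t^2q_{2,0})$. This is the stated formula because $b_t=1+b_tt_{2,0}$.

When the covariances commute, substituting $m_t=(I-\kappa_tG_t)\beta$ and $V_t=\mathcal R\,\Sigma_tG_t^2/n_t$ gives

$$
\begin{aligned}
(m_t-\beta)^\top\Sigma_tG_sm_t&=-\kappa_tq_{1,1}+\kappa_t^2q_{2,1},\\
\operatorname{tr}(\Sigma_tG_sV_t)&=\mathcal R\,t_{2,1},\\
m_t^\top Wm_t&=\kappa_s^2\,\beta^\top(I-2\kappa_tG_t+\kappa_t^2G_t^2)\,G_s^2(\Sigma_t+b_s\Sigma_s)\beta,\\
\operatorname{tr}(WV_t)&=\kappa_s^2\,\mathcal R\,\big(t_{2,2}+b_s\operatorname{tr}(\Sigma_t\Sigma_sG_t^2G_s^2)/n_t\big).
\end{aligned}
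$$

Inserting these into (7) yields the formulas for $\mathcal N$ and $\mathcal D$. ∎

## C Proof in Section 4

*Proof of Corollary 3.* By Theorem 2(b), $\mathcal D>0$ for all positive penalties, so strict improvement is equivalent to $\mathcal N\ne0$. The quantity $\mathcal N$ is a rational function of $(\kappa_t,\kappa_s)$, and each $\kappa$ determines its penalty through (5).

As $\kappa_s\to\infty$, we have $\kappa_sG_s\to I$, and hence

$$
\mathcal N\to h(\kappa_t):=\tau_t\mathcal R-\kappa_t\|\Sigma_tG_t\beta\|^2.
$$

If $\beta\ne0$, then $\kappa_th(\kappa_t)\to-\|\Sigma_t\beta\|^2<0$ as $\kappa_t\to\infty$. If $\beta=0$, then $\sigma^2>0$ and $h(\kappa_t)>0$ for large $\kappa_t$. In either case $h$ is a nonzero rational function, so it has finitely many zeros. For every other $\kappa_t$, the function $\kappa_s\mapsto\mathcal N$ is rational with a nonzero limit at infinity, so it too has finitely many zeros. ∎
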